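\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,bbm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
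\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sheafHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\CCC}{\mathrm{CCC}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\stackfan}{\mathbf{\Sigma}}
\newcommand{\stackfano}{{\mathbf{\Sigma}^\circ}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Kasteleyn Operators from Morphisms to Local Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treumann, Williams and Zaslow proved that the alternating sheaf of a consistent weighted bipartite graph in $T^2$ is mirror, over the open orbit of a toric stack, to the cokernel of the Kasteleyn operator. We give a shorter proof, which computes the morphisms from the alternating sheaf to a single object, the free local system on $T^2$. Legendrian isotopies do not change these morphisms, the coherent-constructible correspondence turns them into the dual of the mirror sheaf, and the graph computes them by the transposed Kasteleyn operator. The same computation with a local system of rank one shows that the Kasteleyn determinant is nonzero, without reference to perfect matchings.
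\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Kasteleyn operator of an edge-weighted bipartite graph $\Gamma \subset T^2$ is a matrix of Laurent polynomials in two variables. Its cokernel, the spectral transform, is a sheaf on a curve in $T_N = (\bC^\times)^2$. This curve governs the dimer model on $\Gamma$ \cite{KOS06}, and the sheaf underlies the integrable systems of \cite{GK13}. Treumann, Williams and Zaslow \cite{TWZ19} discovered that the same sheaf is produced by mirror symmetry. We give a short proof of their theorem.

The mirror construction has three stages. A rank one local system $\cL$ on $\Gamma$, or equivalently on its conjugate Lagrangian $L_\Gamma$, defines an alternating sheaf $\cA_\cL$ on $T^2$ \cite{STWZ19}. This sheaf is microsupported on the Legendrian lift $\Lambda_\Gamma$ of the zig-zag paths. Next, a Legendrian isotopy straightens $\Lambda_\Gamma$ into the link $\Lambda_\stackfano$ defined by the rays of a stacky fan $\stackfan$, and induces an equivalence $\Phi$ of sheaf categories \cite{GKS12}. Finally, the coherent-constructible correspondence (CCC) converts $\Phi(\cA_\cL)$ into a perfect complex $\cE$ on a toric stack, which can be restricted along the inclusion $j$ of $T_N$.

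\begin{theorem}[{\cite[Theorems 1.1 and 5.2]{TWZ19}}]\label{thm:main}
Let $\Gamma \subset T^2$ be a consistent bipartite graph with a Kasteleyn orientation, and let $\stackfan$ be its complete stacky fan. Let $\Phi$ be the equivalence induced by any Legendrian isotopy from $\Lambda_\Gamma$ to $\Lambda_\stackfano$, and let $\cX$ be either $\cX_\stackfan$ or its open substack $\cX_\stackfano$. Then $\cok K_\cL$ is pure of dimension one for every $\cL \in \Loc_1(\Gamma)$, and the diagram below commutes.
\[
\begin{tikzcd}[column sep=2em]
\Loc_1(L_\Gamma) \arrow[r,hook] & \Sh^c_{\Lambda_\Gamma}(T^2) \arrow[r,"\Phi"] & \Sh^c_{\Lambda_\stackfano}(T^2) \arrow[r,"\CCC^{-1}"] & \Perf(\cX) \arrow[r,"j^*"] & \Perf(T_N) \\
\Loc_1(\Gamma) \arrow[u,"\wr"] \arrow[rrrr,"\cL \,\mapsto\, \cok K_\cL"] &&&& \left\{\substack{\text{pure sheaves of}\\ \text{dimension one}}\right\} \arrow[u,hook]
\end{tikzcd}
\]
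\end{theorem}

As in \cite{TWZ19}, the isotopy is part of the data. Its existence for every consistent graph is a separate result \cite[Prop.~3.5]{TWZ19}, which we neither use nor reprove.

Our proof rests on one observation:

\vskip0.1in
\begin{center}
\fbox{\emph{the Kasteleyn operator computes morphisms from $\cA_\cL$ to local systems.}}
\end{center}
\vskip0.1in

\noindent Let $R$ be the coordinate ring of $T_N$, and let $\cP$ be the local system on $T^2$ with stalk $R$, placed in degree $-2$. The whole argument is the chain
\begin{equation}\label{eq:chain}
\begin{aligned}
\Ext^\bullet_R(j^*\cE, R) &\cong \Hom^\bullet(\cE, j_*\cO_{T_N}) && \text{by adjunction,}\\
&\cong \Hom^\bullet(\Phi(\cA_\cL), \cP) && \text{since $\CCC(j_*\cO_{T_N}) = \cP$ by definition,}\\
&\cong \Hom^\bullet(\cA_\cL, \cP) && \text{since $\Phi$ fixes local systems,}\\
&\cong H^\bullet\big(R^{\Gamma_0^w} \xrightarrow{K_\cL^t} R^{\Gamma_0^b}\big) && \text{by the observation above,}
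\end{aligned}
\end{equation}
followed by dualizing over $R$.

\subsection*{Comparison with the original proof}
In \cite{TWZ19} the functor $j^*$ is carried to the constructible side, where it becomes convolution with $\cP$. This uses a theorem on the compatibility of the CCC with restriction. The convolution is then identified with compactly supported cohomology of the universal cover, by a base change that has to track the deck action \cite[Lemma 2.7]{TWZ19}. Its invariance under the isotopy comes from a microsupport estimate for convolution in families. Mapping into $\cP$ removes all three steps. We use no convolution and no monoidal structure, and from the CCC we need only full faithfulness and its value on one object.

Both proofs end by applying a functor to the triangle that defines $\cA_\cL$, and this idea comes from \cite{TWZ19}. Two points are stated there without argument: that the resulting matrix is $K_\cL$, and that $K_\cL$ is injective. We prove the first by factoring the triangle's first map through skyscrapers at the crossings, and the second by testing against a rank one local system.

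\subsection*{Further context}
The principle that restriction to $T_N$ is mirror to wrapping is already noted in \cite{TWZ19}. For sheaves, wrapping is the left adjoint of the inclusion of local systems \cite{Kuo23}. The closest later work we know is that of Kuo and Williams \cite{KW24}. They take this left adjoint as their mirror functor, realize free resolutions over tori of any dimension by constructible sheaves, and reach alternating sheaves through a degeneration. The first three lines of \eqref{eq:chain} use the universal property behind that adjoint, without constructing it. On the Floer side, Hicks \cite[\S 3.2]{Hic21} models the support of a dimer Lagrangian by the Kasteleyn operator, and Proposition~\ref{prop:kasteleyn} is a sheaf-theoretic counterpart of that model.

The nonvanishing of $\det K_\cL$ is usually deduced from the theory of corner perfect matchings \cite{Bro12,IU15}. Our argument adapts instead the classical fact that a space fibered over a circle is acyclic for a generic local system pulled back from the circle; compare \cite{Mil68}. For a recent enumerative use of Theorem~\ref{thm:main}, see \cite{GHZ26}.

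\subsection*{Organization}
Section~\ref{sec:CCC} recalls what we need of the CCC. Section~\ref{sec:isotopies} proves two lemmas about morphisms to local systems. Section~\ref{sec:bipartite} describes alternating sheaves, and Section~\ref{sec:Kasteleyn} proves the theorem.

\subsection*{Notation}
Coefficients lie in a field $\kk$. The reference for Theorem~\ref{thm:CCC} takes $\kk = \bC$, and nothing else below depends on the field. Categories of sheaves and functors between them are derived, and $\Hom^i(\cF,\cG) = \Hom(\cF,\cG[i])$. For $\Lambda$ in the cosphere bundle $T^\infty X$, the full subcategory $\Sh_\Lambda(X)$ consists of sheaves whose microsupport lies in the union of the zero section and the cone over $\Lambda$. A superscript $c$ means constructible. Local systems may have infinite rank. We write $\omega$ for the dualizing sheaf, $\bD$ for Verdier duality, and $\kk_Z$ for the constant sheaf on a closed subset $Z$. We orient $T^2$, so that $\omega_{T^2} = \kk_{T^2}[2]$. Numbered references to \cite{TWZ19} follow the arXiv version.

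\section{The coherent-constructible correspondence}\label{sec:CCC}

Let $M$ and $N$ be dual lattices of rank two, and let $p: M_\bR \to T^2 = M_\bR/M$ be the quotient map. Let $R = \kk[M]$, with monomials $\chi^m$, and $T_N = \operatorname{Spec} R$.

The stalk of $p_!\kk_{M_\bR}$ at $z$ has a basis $\{\delta_s\}_{s \in p^{-1}(z)}$, and $R$ acts on this local system by $\chi^m \delta_s = \delta_{s+m}$. For an $R$-module $V$ put
\[
\cP_V := (p_!\kk_{M_\bR} \otimes_R V) \otimes \omega_{T^2}, \qquad \cP := \cP_R = p_!\omega_{M_\bR}.
\]
Every local system on $T^2$, placed in degree $-2$, has the form $\cP_V$. A lift to $M_\bR$ of an open disc $U \subset T^2$ gives a trivialization $\cP_V|_U \cong \omega_U \otimes V$. Different lifts are compared by
\begin{equation}\label{eq:transition}
\delta_{s+m} \otimes v = \delta_s \otimes \chi^m v.
\end{equation}

A stacky fan $\stackfan$ is a fan in $N_\bR$ with a nonzero vector $\beta_\rho \in \rho \cap N$ on each ray $\rho$. It defines a smooth toric stack $\cX_\stackfan$ with open orbit $j: T_N \hookrightarrow \cX_\stackfan$. It also defines $\Lambda_\stackfan \subset T^\infty T^2$, the boundary at infinity of
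\[
\bigcup_{\sigma} \; p\big(\{ s \in M_\bR : \langle s, \beta_\rho \rangle \in \bZ \text{ for all rays } \rho \subset \sigma \}\big) \times (-\sigma) \;\subset\; T^2 \times N_\bR = T^*T^2,
\]
where $\sigma$ runs over the cones. Discarding the two-dimensional cones gives a stacky fan $\stackfano$. The link $\Lambda_\stackfano \subset \Lambda_\stackfan$ involves only the finitely many codirections $-\rho$.

\begin{theorem}[\cite{Kuw20}, after \cite{FLTZ11,FLTZ14}]\label{thm:CCC}
For any stacky fan $\stackfan$, complete or not, there is an equivalence $\CCC: \QCoh(\cX_\stackfan) \to \Sh_{\Lambda_\stackfan}(T^2)$ whose inverse takes constructible sheaves to perfect complexes. It sends $j_*\cO_{T_N}$ to $\cP$, compatibly with the actions of $R$.
\end{theorem}

The last sentence is part of the definition of the functor. The pushforward of the structure sheaf of the chart of a cone $\sigma$ is sent to $p_!$ of the dualizing sheaf of the interior of $\sigma^\vee$, with monomials acting by translation; see \cite[\S\S 7, 9]{Kuw20} or \cite[\S 2.3]{IK19}. We need only the case $\sigma = \{0\}$.

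\section{Legendrian isotopies and local systems}\label{sec:isotopies}

Let $\{\Lambda_t\}_{t \in I}$ be an isotopy of Legendrian links in $T^\infty T^2$, where $I = [0,1]$. It sweeps out a Legendrian $\Lambda_I \subset T^\infty(T^2 \times I)$. Write $i_t$ for the inclusion of $T^2 \times \{t\}$.

\begin{theorem}[{\cite[Prop.~3.12]{GKS12}}]
Each restriction $i_t^*: \Sh_{\Lambda_I}(T^2 \times I) \to \Sh_{\Lambda_t}(T^2)$ is an equivalence.
\end{theorem}

The equivalence induced by the isotopy is $\Phi := i_1^* \circ (i_0^*)^{-1}$. It preserves constructibility, and we apply it only to bounded complexes.

\begin{lemma}\label{lem:invariance}
There is an isomorphism $\Hom^\bullet(\Phi(\cF), \cP_V) \cong \Hom^\bullet(\cF, \cP_V)$, natural in $\cF \in \Sh_{\Lambda_0}(T^2)$ and in the $R$-module $V$.
\end{lemma}

\begin{proof}
The pullback of $\cP_V$ to $T^2 \times I$ is locally constant, so it belongs to $\Sh_{\Lambda_I}(T^2 \times I)$. It restricts to $\cP_V$ at both ends. Hence $\Phi(\cP_V) \cong \cP_V$ naturally in $V$, and $\Phi$ is fully faithful.
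\end{proof}

The next lemma serves only to show that $\det K_\cL \neq 0$.

\begin{lemma}\label{lem:acyclic}
If $\kk$ is infinite and $\cF \in \Sh^c_{\Lambda_\stackfano}(T^2)$, then $\Hom^\bullet(\cF, \cP_V) = 0$ for some $R$-module $V$ of dimension one over $\kk$.
\end{lemma}

\begin{proof}
Choose $\xi \in N$ on none of the lines spanned by the rays of $\stackfan$, and let $f: T^2 \to \bR/\bZ$ be the submersion given by pairing with $\xi$. No nonzero multiple of $df = \xi$ occurs in the microsupport of $\cF$. So the cohomology sheaves of $f_*\cF$ are local systems \cite[Props.~5.4.4, 5.4.5]{KS94}. Their total rank is finite, because $\cF$ is constructible and $f$ has compact fibers. Let $\cU$ be a rank one local system on the circle whose monodromy is not an eigenvalue of any of their monodromies. Then $\Hom^\bullet(\cF, f^!\cU) = \Hom^\bullet(f_*\cF, \cU) = 0$, and $f^!\cU \cong f^*\cU[1]$ is a shifted rank one local system.
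\end{proof}

\section{Sheaves from bipartite graphs}\label{sec:bipartite}

Let $\Gamma \subset T^2$ be a finite embedded bipartite graph, with edges $\Gamma_1$, black vertices $\Gamma_0^b$ and white vertices $\Gamma_0^w$. Its zig-zag paths run alongside the edges and cross at one point $z_e$ of each edge $e$. They cut out a closed disc with corners $D_v$ around each vertex $v$. Discs of the same color are disjoint, while for $b$ black and $w$ white
\begin{equation}\label{eq:discs}
D_b \cap D_w = \{ z_e : e \text{ joins } b \text{ to } w \}.
\end{equation}
At $z_e$ the two discs occupy opposite quadrants. Co-orienting the paths into the black discs and out of the white ones defines the link $\Lambda_\Gamma$.

The graph is \newword{consistent} if the paths lift to embedded lines in $M_\bR$, no two of which bound a bigon whose sides run in the same direction. The homology classes of the paths are then the primitive edge vectors of a lattice polygon. The stacky fan of $\Gamma$ is the inward normal fan of this polygon, with $\beta_\rho$ having the lattice length of the corresponding side. These definitions enter the proof only through the given isotopy.

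Set
\[
\cB := \bigoplus_{b \in \Gamma_0^b} \kk_{D_b}, \qquad \cW := \bigoplus_{w \in \Gamma_0^w} \bD\kk_{D_w}.
\]
These are the sheaves written $i_*\kk_B$ and $i_!\kk_W[2]$ in \cite{TWZ19}. For an edge $e$ joining $b$ to $w$, let $u_e$ be the composite
\begin{equation}\label{eq:factor}
u_e: \; \kk_{D_b} \longrightarrow \kk_{z_e} = \bD\kk_{z_e} \longrightarrow \bD\kk_{D_w}
\end{equation}
of restriction from $D_b$ to $z_e$ with the dual of restriction from $D_w$ to $z_e$.

\begin{lemma}\label{lem:basis}
We have $\sheafHom(\cB, \cW) \cong \bigoplus_e \kk_{z_e}$, and $u_e$ generates the summand at $z_e$. The same holds over $\bZ$.
\end{lemma}

\begin{proof}
By \eqref{eq:discs},
\[
\sheafHom(\kk_{D_b}, \bD\kk_{D_w}) \cong \bD(\kk_{D_b} \otimes \kk_{D_w}) = \bD\kk_{D_b \cap D_w} = \bigoplus_{e \text{ joins } b \text{ to } w} \kk_{z_e}.
\]
The first isomorphism is natural in both sheaves. It therefore matches $u_e$ with the dual of the tensor product of the two restrictions, which is the inclusion of the summand $\kk_{z_e}$.
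\end{proof}

The standard trivialization of \cite[\S 4]{TWZ19}, which follows \cite{STWZ19}, picks an integral generator at each crossing by means of the left-hand strand. By Lemma~\ref{lem:basis} this generator is $\pm u_e$. Both generators are determined by the oriented local picture. Any two crossings have neighborhoods related by a diffeomorphism preserving orientation and colors, so the sign is independent of $e$. An overall sign does not change a cone, and the definition of \cite{TWZ19} can thus be put as follows.

Fix a Kasteleyn orientation, that is, a function $\kappa: \Gamma_1 \to \{\pm 1\}$ with product $(-1)^{n+1}$ around each $2n$-gonal face. Given $\cL \in \Loc_1(\Gamma)$, trivialize its stalks at the vertices, and let $\cL(e) \in \kk^\times$ be the transport along $e$ from black to white.

\begin{definition}
The \newword{alternating sheaf} $\cA_\cL$ is defined by the triangle
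\begin{equation}\label{eq:triangle}
\cB \xrightarrow{\;\sum_e \kappa(e)\cL(e)\, u_e\;} \cW \longrightarrow \cA_\cL \longrightarrow \cB[1].
\end{equation}
\end{definition}

It lies in $\Sh^c_{\Lambda_\Gamma}(T^2)$ by \cite[\S 4]{STWZ19}. The assignment $\cL \mapsto \cA_\cL$ is the composite $\Loc_1(\Gamma) \cong \Loc_1(L_\Gamma) \hookrightarrow \Sh^c_{\Lambda_\Gamma}(T^2)$ of Theorem~\ref{thm:main}.

\section{The Kasteleyn operator and the mirror map}\label{sec:Kasteleyn}

Choose a lift $\tilde v \in M_\bR$ of each vertex $v$. For an edge $e$ joining $b$ to $w$, define $m_e \in M$ by requiring that the lift of $e$ which ends at $\tilde w$ begin at $\tilde b + m_e$.

\begin{definition}
The \newword{Kasteleyn operator} $K_\cL: R^{\Gamma_0^b} \to R^{\Gamma_0^w}$ has entries
\[
(K_\cL)_{w,b} = \sum_{e \text{ joins } b \text{ to } w} \kappa(e)\, \cL(e)\, \chi^{m_e}.
\]
\end{definition}

Suppose the lifts lie in the fundamental domain cut out by two curves $\gamma_x, \gamma_y$ dual to a basis of $M$. The coordinates of $m_e$ are then the intersection numbers of $e$ with these curves, suitably oriented, and we recover the matrix of \cite{KOS06,TWZ19}. Other lifts rescale rows and columns by monomials.

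\begin{proposition}\label{prop:kasteleyn}
For every $R$-module $V$, the groups $\Hom^\bullet(\cA_\cL, \cP_V)$ are, naturally in $V$, the cohomology of the complex
\[
V^{\Gamma_0^w} \xrightarrow{\;K_\cL^t\;} V^{\Gamma_0^b}
\]
placed in degrees $0$ and $1$.
\end{proposition}

\begin{proof}
The lift $\tilde v$ identifies $\cP_V$ with $\omega \otimes V$ on an open disc containing $D_v$. So for any sheaf $\cG$ supported in $D_v$, Verdier duality on that open disc \cite[\S\S 3.1, 3.3]{KS94} gives
\begin{equation}\label{eq:verdier}
\Hom^\bullet(\cG, \cP_V) \cong \Hom^\bullet_\kk\big(H^\bullet(T^2, \cG), V\big),
\end{equation}
naturally in $\cG$ and $V$.

Since the discs are contractible, each of the three sheaves in \eqref{eq:factor} has cohomology $\kk$, in degree zero, and both arrows induce the identity of $\kk$. By \eqref{eq:verdier}, $\Hom^\bullet(-, \cP_V)$ sends each of these sheaves to $V$, in degree zero. It sends the first arrow to the identity in the trivialization at $b$, and the second arrow to the identity in the trivialization at $w$. The lift of $z_e$ used at $w$ is the translate by $m_e$ of the one used at $b$. By \eqref{eq:transition}, $u_e$ therefore induces $\chi^{m_e}: V \to V$.

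Summing over the edges, the first map of \eqref{eq:triangle} induces $K_\cL^t$ from $\Hom^\bullet(\cW, \cP_V) = V^{\Gamma_0^w}$ to $\Hom^\bullet(\cB, \cP_V) = V^{\Gamma_0^b}$. The long exact sequence of the triangle finishes the proof.
\end{proof}

From here on we assume the hypotheses of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:det}
The matrix $K_\cL$ is square, its determinant is nonzero, and $\cok K_\cL$ is pure of dimension one.
\end{corollary}

\begin{proof}
For the first two claims we may enlarge $\kk$, so assume it is infinite. Lemma~\ref{lem:acyclic} gives a one-dimensional module $V$ with $\Hom^\bullet(\Phi(\cA_\cL), \cP_V) = 0$. By Lemma~\ref{lem:invariance} and Proposition~\ref{prop:kasteleyn}, $K_\cL^t$ becomes invertible at the point of $T_N$ defined by $V$. Hence $K_\cL$ is square and $\det K_\cL \neq 0$.

Thus $\cok K_\cL$ is supported on the curve $\det K_\cL = 0$ and has a two-term free resolution. For a maximal ideal $\mathfrak m$ of $R$ we have $\Hom(R/\mathfrak m, R) = \Ext^1(R/\mathfrak m, R) = 0$, because $R_{\mathfrak m}$ is regular of dimension two. So $\Hom(R/\mathfrak m, \cok K_\cL) = 0$, and the cokernel has no nonzero subsheaf with finite support.
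\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cE \in \Perf(\cX)$ be the object with $\CCC(\cE) \cong \Phi(\cA_\cL)$. The four isomorphisms of \eqref{eq:chain} are, in order, the adjunction between $j^*$ and $j_*$, Theorem~\ref{thm:CCC}, Lemma~\ref{lem:invariance}, and Proposition~\ref{prop:kasteleyn} with $V = R$. They are $R$-linear, since $R$ acts by endomorphisms of the second argument and each isomorphism respects this action.

By Corollary~\ref{cor:det}, $K_\cL^t$ is injective. So the derived dual $(j^*\cE)^\vee$ has just one cohomology module, namely $\cok K_\cL^t$ in degree $1$. It is therefore isomorphic to the complex $K_\cL^t: R^{\Gamma_0^w} \to R^{\Gamma_0^b}$ in degrees $0$ and $1$. The perfect complex $j^*\cE$ is its own double dual, so
\[
j^*\cE \;\cong\; \big( R^{\Gamma_0^b} \xrightarrow{\;K_\cL\;} R^{\Gamma_0^w} \big) \;\cong\; \cok K_\cL,
\]
with the middle complex in degrees $-1$ and $0$. The last step uses that $K_\cL$ is injective.

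An isomorphism of local systems on $\Gamma$ rescales the summands of $\cB$ and $\cW$, and it rescales the columns and rows of $K_\cL$ by the same factors. Every step above commutes with these rescalings, so the isomorphism is natural in $\cL$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 5.2]{TWZ19} takes from the CCC the further fact that $\cE$ has proper support when $\cX = \cX_\stackfano$. If one grants this, Lemma~\ref{lem:acyclic} can be skipped. The stack $\cX_\stackfano$ is irreducible and not proper, so $j^*\cE$ is torsion. Then \eqref{eq:chain} shows that the kernel and cokernel of $K_\cL^t$ are torsion, which says that $K_\cL$ is square with nonzero determinant.
\end{remark}

\end{document}
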